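\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[a4paper,margin=3cm]{geometry}

\title{Normalised matching in the partition lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Prob{\mathrm{P}}
\def\mA{\mathcal{A}}
\DeclareMathOperator{\E}{E}

\begin{document}
\maketitle

\begin{abstract}
Can a uniform random partition of $n$ points into $k+1$ blocks be obtained by splitting one block of a uniform random partition into $k$ blocks? This is the normalised matching condition at level $k$ of the partition lattice. It has been known since 1974 that it can fail, and this article studies the levels at which it holds. We prove that it holds for every $n$ and every $k\geq\lfloor n/2\rfloor$, and that these are exactly the levels at which it is enough to split off a single point. In the other direction, for large $n$ it fails at some $k\geq n/100$, and at every $k$ between $2$ and a fixed multiple of $n$. The last failure therefore occurs at a level of order $n$, whereas for ordinary matchings the corresponding order is $n/\log n$. Both directions use the convex order to compare the size of a random block with a standard distribution. We deduce an LYM inequality for half of the lattice, and a monotonicity property of hypergraph colourings.
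\end{abstract}

\section{Introduction}
In an early attack on Rota's question of whether the partition lattice has the Sperner property, \citet{graham69} studied the following condition. Let $\Pi_{n,k}$ be the set of partitions of $[n]=\{1,\ldots,n\}$ into $k$ blocks, and let $S(n,k)=|\Pi_{n,k}|$ be the Stirling number of the second kind. For $\mA\subseteq\Pi_{n,k}$, let $\nabla\mA\subseteq\Pi_{n,k+1}$ consist of all partitions formed by splitting one block of a member of $\mA$. The condition is that
\begin{equation}
\frac{|\nabla\mA|}{S(n,k+1)}\geq\frac{|\mA|}{S(n,k)}\qquad\text{for every }\mA\subseteq\Pi_{n,k}.\label{eq:nm}
\end{equation}
When \eqref{eq:nm} holds we say that there is a \emph{normalised matching} at level $k$.

The condition holds at all levels when $n\leq19$ \citep{graham69}, but most of what has been learnt since is negative. \citet{spencer74} showed that it fails for larger $n$. \citet{canfield78} then showed that even the Sperner property fails, with a simpler proof given by \citet{shearer79} and much larger antichains found by \citet{canfield95}. The same condition later arose in probability. \citet{berestycki07} asked which Gibbs distributions on partitions can be joined into a fragmentation process, and the uniform distribution is a standard example for which this cannot be done \citep{goldschmidt08}.

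These results leave open the question of where \eqref{eq:nm} holds. For ordinary matchings, which only have to inject the smaller of two adjacent levels into the larger, the picture is much clearer. They exist in the half of the lattice with $k\geq n/2$ \citep{kung93}, and \citet{canfield93} showed that they can fail to exist only when $k$ is of order $n/\log n$. The level sizes change rapidly, however, so an injection says little about \eqref{eq:nm}. We know of no earlier result that establishes or refutes normalised matching when $k/n$ tends to a constant in $(0,1)$.

Our main contribution is to prove that \eqref{eq:nm} holds whenever $k\geq\lfloor n/2\rfloor$. We show this using only splits that detach a single point, and for such splits the range is exactly right (Theorem~\ref{thm:main}). We also show that a linear number of blocks is necessary, whatever splits are allowed (Theorem~\ref{thm:failure}). If $k_*(n)$ is the least level from which \eqref{eq:nm} always holds, then
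\begin{equation}
n/100<k_*(n)\leq n/2,\qquad n\geq8000.\label{eq:threshold}
\end{equation}

There are two things that we do not determine. One is the constant in \eqref{eq:threshold}: we obtain the exact threshold for single-point splits, but only the order of the threshold for general splits. The other is whether the levels at which \eqref{eq:nm} fails form an interval.

The plan is as follows. Section~\ref{sec:main} reduces the construction of a normalised matching to a comparison of two integer-valued random variables, carries out that comparison, and works through an example. Section~\ref{sec:failure} gives the negative results. Section~\ref{sec:consequences} draws consequences for antichains and colourings. Proofs of two known lemmas, and one longer estimate, are in the Appendix.

\section{Main results}\label{sec:main}
We work with couplings. By the theorem of \citet{strassen65}, which for finite sets is a weighted form of Hall's theorem, \eqref{eq:nm} holds if and only if there is a random pair $(\pi,\pi')$ such that $\pi$ is uniform on $\Pi_{n,k}$, $\pi'$ is uniform on $\Pi_{n,k+1}$, and $\pi'$ refines $\pi$.

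The block sizes of a uniform partition are independent variables conditioned on their sum. To describe these, let $a_0,a_1,\ldots$ be a positive log-concave sequence. For $\ell\geq1$ and $e\geq0$, put
\[
c_\ell(e)=\sum_{j_1+\cdots+j_\ell=e}a_{j_1}\cdots a_{j_\ell},
\]
and let $\nu_{\ell,e}$ be the distribution that gives $(j_1,\ldots,j_\ell)$ probability $a_{j_1}\cdots a_{j_\ell}/c_\ell(e)$ when the coordinates sum to $e$. Convolution preserves log-concavity, so $c_\ell$ is log-concave. The following is the coupling form of a theorem of \citet{efron65}.

\begin{lemma}[Efron's theorem]\label{lem:efron}
The distributions $\nu_{\ell,e}$ and $\nu_{\ell,e+1}$ can be coupled so that the second vector is obtained from the first by adding one to a single coordinate.
\end{lemma}

To control a single coordinate we use the convex order. We write $X\leq_{cx}Y$ if $\E\{h(X)\}\leq\E\{h(Y)\}$ for all convex $h$. The next criterion is due to \citet{whitt85}, and rests on the crossing argument of \citet{karlin63}.

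\begin{lemma}\label{lem:cx}
Let $X$ and $Y$ be integer-valued with equal means and mass functions $f$ and $g$. Suppose that the support of $f$ is a finite interval, on which $g$ is positive and $f/g$ is log-concave. Then $X\leq_{cx}Y$.
\end{lemma}

Call a block \emph{large} if it has at least two points. To \emph{detach} a point is to remove it from a large block and make it a block by itself. Our construction has three ingredients:
\begin{enumerate}
\item a way of detaching a point that never changes the number of large blocks (Lemma~\ref{lem:first});
\item a second way, which destroys large blocks at least as often as is needed (Lemma~\ref{lem:second});
\item the fact that, when $k\geq\lfloor n/2\rfloor$, large blocks never need to be created (Lemma~\ref{lem:large}).
\end{enumerate}
A suitable mixture of the two rules is then exactly right.

\subsection{A coupling for every level above $n/2$}
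Fix $n$. The \emph{rank} of a partition of $[n]$ is $n$ minus its number of blocks. Let $L$ denote the number of large blocks. If a partition has rank $r$ and $L=\ell$, then its large blocks cover $r+\ell$ points and it has $n-r-\ell$ singletons. Let $u_r$ be the uniform distribution on partitions of rank $r$, and let $u_{r,\ell}$ be $u_r$ conditioned on $L=\ell$. Write
\[
p_r(\ell)=u_r(L=\ell),\qquad P_r(\ell)=u_r(L\geq\ell).
\]
For $r\geq1$, we have $p_r(\ell)>0$ exactly when $1\leq\ell\leq\min(r,n-r)$. In the next three lemmas we assume that
\begin{equation}
r\geq1,\qquad n\geq2r+1.\label{eq:range}
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that $\ell\leq r$ and $p_{r+1}(\ell)>0$. There is a randomised rule for detaching one point that turns $u_{r+1,\ell}$ into $u_{r,\ell}$.
\end{lemma}

\begin{proof}
Take $a_j=1/(j+2)!$, which is log-concave. Under $u_{r,\ell}$, list the large blocks in uniformly random order and subtract two from each size. The multinomial formula shows that the resulting vector has distribution $\nu_{\ell,r-\ell}$. Under $u_{r+1,\ell}$ it has distribution $\nu_{\ell,r+1-\ell}$. Couple these vectors by Lemma~\ref{lem:efron}. Choose any two partitions with the corresponding block sizes such that the finer is obtained from the coarser by detaching a point. Now apply the same independent uniform permutation of $[n]$ to both. Each partition is then uniform given its block sizes, so the marginals are $u_{r+1,\ell}$ and $u_{r,\ell}$.
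\end{proof}

The second rule, which we call the \emph{uniform rule}, detaches a point chosen uniformly from the union of the large blocks. Let $\beta_\ell$ be the probability, starting from $u_{r+1,\ell}$, that this point lies in a block of size two. Set $\beta_\ell=0$ if $p_{r+1}(\ell)=0$.

\begin{lemma}\label{lem:second}
The uniform rule turns $u_{r+1,\ell}$ into $(1-\beta_\ell)u_{r,\ell}+\beta_\ell u_{r,\ell-1}$, where a term with coefficient zero is omitted. Moreover, for every $\ell$,
\begin{equation}
P_{r+1}(\ell)-\beta_\ell\,p_{r+1}(\ell)\leq P_r(\ell).\label{eq:overshoot}
\end{equation}
\end{lemma}

\begin{proof}
Fix a partition $\pi'$ of rank $r$ with $\ell$ large blocks and $s=n-r-\ell$ singletons. We count the pairs $(\pi,v)$ such that detaching $v$ in $\pi$ gives $\pi'$. The point $v$ is a singleton of $\pi'$, and it came either from a large block of $\pi'$ or from another singleton. So there are $s\ell$ pairs in which $\pi$ has $\ell$ large blocks, and $s(s-1)$ in which it has $\ell+1$. These counts depend on $\pi'$ only through $\ell$, which proves the first statement.

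The same counts show that the uniform rule turns $u_{r+1}$ into a distribution $\tilde u$ under which $\pi'$ has probability proportional to
\[
g(\ell)=\frac{s\ell}{r+1+\ell}+\frac{s(s-1)}{r+2+\ell}=s\,b(r+1+\ell),\qquad b(t)=\frac{n+1}{t+1}-\frac{r+1}{t}.
\]
For $1\leq\ell\leq r$ we have $s\geq1$ and $g(\ell)>0$, so both factors are positive. The factor $s$ decreases with $\ell$. The inequality $b(t+1)\leq b(t)$ is equivalent to $(n+1)t\geq(r+1)(t+2)$, and this holds for $t\geq2$ because $n+1\geq2(r+1)$. Hence $g$ is decreasing. Reweighting a distribution by a decreasing function makes it stochastically smaller, so $\tilde u(L\geq\ell)\leq P_r(\ell)$. By the first statement, $\tilde u(L\geq\ell)$ is the left-hand side of \eqref{eq:overshoot}.
\end{proof}

\begin{lemma}\label{lem:large}
For every $\ell$, we have $P_r(\ell)\leq P_{r+1}(\ell)$.
\end{lemma}

This is the delicate step, and we prove it in Section~\ref{sec:large}. Some restriction such as \eqref{eq:range} is needed, since $L$ returns to one at rank $n-1$. Granting the lemma, we obtain the main theorem.

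\begin{theorem}[Normalised matching by single points]\label{thm:main}
Let $1\leq k\leq n-1$. The following conditions are equivalent:
\begin{enumerate}
\item $k\geq\lfloor n/2\rfloor$;
\item there is a random pair $(\pi,\pi')$, with $\pi$ uniform on $\Pi_{n,k}$ and $\pi'$ uniform on $\Pi_{n,k+1}$, such that $\pi'$ is obtained from $\pi$ by detaching one point.
\end{enumerate}
In particular, \eqref{eq:nm} holds for every $k\geq\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
If $k<\lfloor n/2\rfloor$ then $2(k+1)\leq n$, so some member of $\Pi_{n,k+1}$ has no singleton. It cannot be obtained by detaching a point, and the second condition fails.

Suppose now that $k\geq\lfloor n/2\rfloor$ and put $r=n-k-1$, so that $n\geq2r+1$. We must turn $u_{r+1}$ into $u_r$. This is trivial if $r=0$, so assume \eqref{eq:range}. By Lemmas~\ref{lem:second} and~\ref{lem:large}, for each $\ell$ there is $\theta_\ell\in[0,1]$ such that
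\begin{equation}
P_r(\ell)=P_{r+1}(\ell)-\theta_\ell\,\beta_\ell\,p_{r+1}(\ell).\label{eq:theta}
\end{equation}
Draw $\pi$ from $u_{r+1}$. If it has $\ell$ large blocks, use the uniform rule with probability $\theta_\ell$, and otherwise use the rule of Lemma~\ref{lem:first}. The latter is unavailable for $\ell=r+1$, but it is not needed there: if $p_{r+1}(r+1)>0$, then $P_r(r+1)=0$ forces $\theta_{r+1}=1$.

Let $\pi'$ be the result. Both rules produce mixtures of the distributions $u_{r,\ell}$, so $\pi'$ is uniform given its number of large blocks. The probability that this number is at least $\ell$ is the right-hand side of \eqref{eq:theta}, which equals $P_r(\ell)$. Hence $\pi'$ has distribution $u_r$.
\end{proof}

\subsection{Comparing the numbers of large blocks}\label{sec:large}
Throughout this section $a_j=1/(j+2)!$. Define
\[
m(\ell,e)=\frac{(e+1)\,c_\ell(e+1)}{c_\ell(e)}.
\]
Lemma~\ref{lem:large} follows from an inequality that does not involve $n$.

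\begin{lemma}\label{lem:m}
For $\ell\geq1$ and $e\geq1$, we have $m(\ell,e)\leq m(\ell+1,e-1)$.
\end{lemma}

\begin{proof}
We use the convex order when the blocks are small on average, and Newton's inequalities otherwise.

\emph{Case 1: $e-1\leq3(\ell+1)/2$.} Let $F(z)=\sum_j a_jz^j$. Comparing coefficients of $z^e$ in $(F^\ell)'=\ell F'F^{\ell-1}$ gives
\[
m(\ell,e)=\E\Big\{\sum_{i=1}^{\ell}\phi(J_i)\Big\},\qquad\phi(j)=\frac{(j+1)a_{j+1}}{a_j}=\frac{j+1}{j+3},
\]
where $(J_1,\ldots,J_\ell)$ has distribution $\nu_{\ell,e}$. The increments of $\phi$ are at most $1/6$, so Lemma~\ref{lem:efron} gives
\begin{equation}
m(\ell,d+1)-m(\ell,d)\leq1/6,\qquad d\geq0.\label{eq:sixth}
\end{equation}
Let $J$ be the last coordinate of a vector with distribution $\nu_{\ell+1,e-1}$. Given $J$, the other coordinates have distribution $\nu_{\ell,e-1-J}$. Using \eqref{eq:sixth} $J+1$ times,
\begin{align*}
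m(\ell+1,e-1)-m(\ell,e)&=\E\{\phi(J)+m(\ell,e-1-J)-m(\ell,e)\}\\
&\geq\E\Big(\frac{J+1}{J+3}-\frac{J+1}{6}\Big)\\
&=\frac16\E\Big\{1-\frac{J(J-1)}{J+3}\Big\}\geq\frac16\Big[1-\frac{\E\{J(J-1)\}}{5}\Big].
\end{align*}
The last step holds because $J(J-1)$ vanishes unless $J\geq2$.

If $e=1$ then $J=0$ and we are done. Otherwise, $J$ has mean $\mu=(e-1)/(\ell+1)\in(0,3/2]$ by symmetry. Its mass function is proportional to $a_jc_\ell(e-1-j)$ and so is log-concave. By Lemma~\ref{lem:cx}, $J\leq_{cx}G$, where $G$ is geometric on $\{0,1,\ldots\}$ with mean $\mu$. Therefore
\[
\E\{J(J-1)\}\leq\E\{G(G-1)\}=2\mu^2\leq9/2<5.
\]

\emph{Case 2: $e-1>3(\ell+1)/2$.} Put $r=\ell+e$, so that $\ell+1<2r/5$. Let $A(r,i)$ be the number of partitions of $r+i$ points into $i$ blocks, all large. Thus
\[
A(r,i)=\frac{(r+i)!}{i!}\,c_i(r-i),\qquad1\leq i\leq r,
\]
and $A(r,i)=0$ for other $i$. Considering whether the last point lies in a block of size two gives
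\begin{equation}
A(r+1,i)=i\,A(r,i)+(r+i)\,A(r,i-1).\label{eq:rec}
\end{equation}
The polynomials $A_r(x)=\sum_iA(r,i)x^i$ therefore satisfy $A_1(x)=x$ and
\[
A_{r+1}(x)=x(1+x)^{-r}\frac{\mathrm d}{\mathrm dx}\big\{(1+x)^{r+1}A_r(x)\big\}.
\]
By Rolle's theorem and induction, they have only real roots. (This fact is known, see \citet{czabarka13}, and the method goes back to \citet{harper67}.) Since $A_r$ has degree $r$, Newton's inequalities say that $A(r,i)/\binom ri$ is log-concave in $i$. Equivalently,
\[
w_i=\frac{(r+1-i)\,A(r,i-1)}{i\,A(r,i)}
\]
is non-decreasing for $1\leq i\leq r$. By \eqref{eq:rec},
\[
m(i,r-i)=\frac{r+1-i}{r+1+i}\cdot\frac{A(r+1,i)}{A(r,i)}=\frac{i(r+1-i)}{r+1+i}+\frac{i(r+i)}{r+1+i}\,w_i.
\]
The second term is non-decreasing in $i$. Differentiation shows that the first is increasing for $0\leq i\leq(\sqrt2-1)(r+1)$. This range contains $\ell$ and $\ell+1$, because $2/5<\sqrt2-1$. Comparing $i=\ell$ with $i=\ell+1$ completes the proof.
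\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
The number of partitions of $[n]$ with rank $r$ and $\ell$ large blocks is
\[
\frac{n!}{(n-r-\ell)!\,\ell!}\,c_\ell(r-\ell).
\]
Hence, for $1\leq\ell\leq r$, the ratio $p_{r+1}(\ell)/p_r(\ell)$ is a constant multiple of
\[
(n-r-\ell)\,\frac{c_\ell(r+1-\ell)}{c_\ell(r-\ell)}=\Big(1+\frac{n-2r-1}{r+1-\ell}\Big)\,m(\ell,r-\ell).
\]
The first factor on the right is non-decreasing in $\ell$ by \eqref{eq:range}, and the second is non-decreasing by Lemma~\ref{lem:m}. The only other value that $L$ can take under $u_{r+1}$ is $r+1$, where $p_r$ vanishes. So $p_{r+1}$ dominates $p_r$ in the likelihood ratio order, and therefore stochastically.
\end{proof}

\subsection{A small example}
Take $n=5$ and $k=2$, so that $r=2$. Of the $15$ partitions with two blocks, five have block sizes $(4,1)$ and ten have sizes $(3,2)$. Of the $25$ with three blocks, ten have sizes $(3,1,1)$ and fifteen have sizes $(2,2,1)$. Thus $P_3(2)=2/3$, $P_2(2)=3/5$ and $\beta_2=2/5$, and \eqref{eq:theta} gives $\theta_2=1/4$.

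The coupling is as follows. From sizes $(4,1)$, detach a uniform point of the large block. From sizes $(3,2)$, break the pair with probability $\theta_2\beta_2=1/10$, and otherwise detach a uniform point of the triple. The outcome has sizes $(3,1,1)$ with probability $1/3+1/15=10/25$, as required.

\section{Partitions with fewer blocks}\label{sec:failure}
Below $n/2$, Theorem~\ref{thm:main} only rules out single-point splits. One might hope that general splits would suffice down to a multiple of $n/\log n$, as they do for ordinary matchings. This section shows that they do not.

\begin{theorem}\label{thm:failure}
The normalised matching condition \eqref{eq:nm} fails
\begin{enumerate}
\item for some $k\geq n/100$, whenever $n\geq8000$;
\item for every $k\geq2$ such that $k+1\leq n/20000$.
\end{enumerate}
\end{theorem}

The obstruction is that a block of size less than $2M$ cannot be split into two blocks of size at least $M$. Windows of block sizes of this kind, and linear statistics of the block counts, underlie the antichains of \citet{canfield78}, \citet{shearer79} and \citet{canfield95}. When $k$ is linear in $n$ a positive fraction of the blocks lie outside any fixed window, so we work with expectations.

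Let $X_{n,k}$ be the size of a uniformly chosen block of a uniform member of $\Pi_{n,k}$. For an integer $M\geq2$, put
\[
\psi(n,k)=k\,\E\lfloor X_{n,k}/M\rfloor.
\]
This is the mean of $\sum_B\lfloor|B|/M\rfloor$, where $B$ runs over the blocks. Splitting a block cannot increase the sum. By the coupling form of \eqref{eq:nm}, normalised matching at level $k$ therefore implies
\begin{equation}
\psi(n,k+1)\leq\psi(n,k).\label{eq:psi}
\end{equation}

\begin{lemma}\label{lem:poisson}
For $2\leq k\leq n$, $X_{n,k}$ is smaller in the convex order than a Poisson variable with mean $\mu=n/k$. In particular, for $z>0$ and $t>0$,
\[
\E\big(z^{X_{n,k}}\big)\leq\exp\{\mu(z-1)\},\qquad\Prob(|X_{n,k}-\mu|\geq t)\leq2\exp\Big\{-\frac{t^2}{2(\mu+t)}\Big\}.
\]
\end{lemma}

\begin{proof}
Take $a_j=1/(j+1)!$. The block sizes, listed in uniformly random order and reduced by one, have distribution $\nu_{k,n-k}$. So $\Prob(X_{n,k}=x)$ is proportional to $c_{k-1}(n-k+1-x)/x!$ for $1\leq x\leq n-k+1$. Its ratio to a Poisson mass function is log-concave, and the mean is $n/k$ by symmetry. Lemma~\ref{lem:cx} gives the comparison. The first inequality follows since $x\mapsto z^x$ is convex, and the second is the resulting Chernoff bound.
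\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}, part 1]
Take $M=60$, $k_1=\lceil n/100\rceil$ and $k_2=\lfloor n/80\rfloor$, so that $k_1<k_2$. The mean of $X_{n,k_1}$ is at most $100$. Markov's inequality with $z=6/5$ gives
\[
\E\lfloor X_{n,k_1}/60\rfloor\leq1+\sum_{j\geq2}\Prob(X_{n,k_1}\geq60j)\leq1+\exp(20)\sum_{j\geq2}(6/5)^{-60j}<1.16.
\]
The mean of $X_{n,k_2}$ is at least $80$, and $z=3/4$ gives
\[
\Prob(X_{n,k_2}\leq59)\leq\exp(-20)\,(4/3)^{59}<0.05.
\]
Consequently, for $n\geq8000$,
\[
\psi(n,k_2)\geq0.95\,(n/80-1)>1.16\,(n/100+1)\geq\psi(n,k_1).
\]
So \eqref{eq:psi} fails for some $k$ with $k_1\leq k<k_2$.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves \eqref{eq:threshold}. The second part of the theorem requires the change in $\psi$ over a single level, and its proof is in the Appendix. The idea is to pass from $k+1$ blocks to $k$ by dissolving one block and sharing out its points with Lemma~\ref{lem:efron}. Dissolving the block almost always lowers the sum by one, whereas the shared points rarely push another block across a multiple of $M$.

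\section{Antichains and colourings}\label{sec:consequences}
The couplings of Theorem~\ref{thm:main} can be composed, giving a coalescent with uniform marginals for the first $\lceil n/2\rceil$ steps.

\begin{corollary}\label{cor:chain}
There is a Markov chain $\pi_n,\pi_{n-1},\ldots,\pi_{\lfloor n/2\rfloor}$, for $n\geq2$, in which $\pi_k$ is uniform on $\Pi_{n,k}$ and each step merges a singleton with another block. Consequently, if $\mA$ is a family of partitions of $[n]$, each with at least $\lfloor n/2\rfloor$ blocks, and $\mA$ contains no chain of $j+1$ partitions, then
\[
\sum_{k}\frac{|\mA\cap\Pi_{n,k}|}{S(n,k)}\leq j.
\]
\end{corollary}

\begin{proof}
Use the conditional distribution of $\pi$ given $\pi'$ in Theorem~\ref{thm:main} as the transition kernel. The displayed sum is the expected number of visits of the chain to $\mA$.
\end{proof}

The case $j=1$ is the LYM inequality. Its link with normalised matching is due to \citet{kleitman74}.

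Next let $H$ be a hypergraph on $[n]$. Let $S(H,k)$ be the number of partitions into $k$ blocks none of which contains an edge of $H$. These numbers are the coefficients of the chromatic polynomial of $H$ in the basis of falling factorials.

\begin{corollary}
For every hypergraph $H$ on $n\geq2$ vertices, $S(H,k)/S(n,k)$ is non-decreasing for $\lfloor n/2\rfloor\leq k\leq n$.
\end{corollary}

\begin{proof}
If no block of a partition contains an edge, the same is true of every refinement. Now apply \eqref{eq:nm}.
\end{proof}

\section{Discussion}
Normalised matching holds throughout the half of the partition lattice with the most blocks, and its last failure occurs at a level of order $n$. The positive result is possible because two different rules both preserve uniformity given the number of large blocks. This reduces a transport problem between very large sets to one on the integers.

We have not tried to optimise the constants in Theorem~\ref{thm:failure}, and we do not claim that $n/2$ is the threshold for general splits. To go below it one must sometimes split a block into two large blocks. A natural approach would be to keep track of the numbers of blocks of each small size, and to treat the remaining blocks with Lemma~\ref{lem:efron}. It would be interesting to know whether $k_*(n)/n$ converges and, if so, whether statistics of the form $\sum_Bh(|B|)$, with $h$ superadditive, are enough to identify the limit.

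\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:efron}]
We use induction on $\ell$, the case $\ell=1$ being trivial. Let $J$ and $J'$ be the last coordinates under $\nu_{\ell,e}$ and $\nu_{\ell,e+1}$. The likelihood ratio of $J'$ to $J$ at $j$ is proportional to $c_{\ell-1}(e+1-j)/c_{\ell-1}(e-j)$, interpreted as infinite at $j=e+1$. This is non-decreasing by log-concavity, so $J'$ is stochastically larger than $J$. In the same way, the log-concavity of $a$ shows that $e+1-J'$ is stochastically larger than $e-J$. Under the quantile coupling, therefore, $J\leq J'\leq J+1$.

If $J'=J+1$, the remaining coordinates of the two vectors have the same conditional distribution, and we take them to be equal. If $J'=J$, their conditional distributions are $\nu_{\ell-1,e-J}$ and $\nu_{\ell-1,e+1-J}$, and we couple them by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cx}]
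Assume $f\neq g$. By log-concavity, $I=\{x:f(x)>g(x)\}$ is a non-empty finite interval of integers. Given a convex function $h$, let $h_0$ be the affine function that agrees with $h$ at the ends of $I$. If $I$ is a single point, take a supporting line there. Then $h-h_0\leq0$ on $I$ and $h-h_0\geq0$ at all other integers. Since the means agree,
\[
\E\{h(X)\}-\E\{h(Y)\}=\sum_x\{h(x)-h_0(x)\}\{f(x)-g(x)\}\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}, part 2]
Let $\lambda=n/(k+1)\geq20000$ and $M=\lceil7\lambda/8\rceil$. For $N\geq j\geq1$ write $\delta(N,j)=\psi(N+1,j)-\psi(N,j)$. By Lemma~\ref{lem:efron} with $a_i=1/(i+1)!$, we have $0\leq\delta(N,j)\leq1$.

Given a uniformly chosen block of a uniform member of $\Pi_{N,j+1}$, the other blocks form a uniform partition of the remaining points into $j$ blocks. Hence, with $X=X_{N,j+1}$,
\begin{equation}
\psi(N,j)-\psi(N,j+1)=\E\Big\{\sum_{i=N-X}^{N-1}\delta(i,j)-\lfloor X/M\rfloor\Big\}.\label{eq:dissolve}
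\end{equation}
In particular, $\psi(N,k-1)-\psi(N,k)\leq N/k$ for $N\geq k$.

We next improve the bound on $\delta$. Take a uniform member of $\Pi_{N+1,k}$. The point $N+1$ is a singleton with probability $q=k\,\Prob(X_{N+1,k}=1)/(N+1)$, and the other points then form a uniform member of $\Pi_{N,k-1}$. Otherwise, the partition is obtained by adding $N+1$ to a uniformly chosen block of a uniform member of $\Pi_{N,k}$. Therefore
\begin{align}
\delta(N,k)&=(1-q)\,\Prob(M\text{ divides }X_{N,k}+1)+q\,\{\psi(N,k-1)-\psi(N,k)\}\nonumber\\
&\leq\Prob(M\text{ divides }X_{N,k}+1)+\Prob(X_{N+1,k}=1).\label{eq:delta}
\end{align}

Put $\epsilon=2\exp(-\lambda/800)$. By Lemma~\ref{lem:poisson}, a block size with mean at most $3\lambda/2$ differs from its mean by $\lambda/16$ or more with probability at most $\epsilon$. Suppose that $n-17\lambda/16\leq N\leq n-1$. Since $k\geq2$, both $N/k$ and $(N+1)/k$ lie in $[31\lambda/32,3\lambda/2]$. If $M$ divides $x+1$, with $x\geq1$, then $x<7\lambda/8$ or $x\geq7\lambda/4-1$. Both events in \eqref{eq:delta} thus require a deviation of at least $\lambda/16$, and $\delta(N,k)\leq2\epsilon$.

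Finally, apply \eqref{eq:dissolve} with $N=n$, $j=k$ and $X=X_{n,k+1}$. This variable has mean $\lambda$, and $\E(X^2)\leq\lambda^2+\lambda$ by Lemma~\ref{lem:poisson}. Using the Cauchy--Schwarz inequality,
\begin{align*}
\psi(n,k)-\psi(n,k+1)&\leq2\epsilon\E(X)+\E(X;\,X>17\lambda/16)-\Prob(X\geq M)\\
&\leq2\epsilon\lambda+\{(\lambda^2+\lambda)\epsilon\}^{1/2}+\epsilon-1.
\end{align*}
The last expression is decreasing for $\lambda\geq20000$, and at $\lambda=20000$ it is less than $-0.8$. This contradicts \eqref{eq:psi}.
\end{proof}

\end{document}
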